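\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OK}{{\mathcal O_K}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ainf}{A_{\operatorname{inf}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\adj}{\operatorname{adj}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Coherence of $\Ainf$ and of power series rings]{Coherence of $\Ainf$ and of power series rings over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
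We show that the ring $\Ainf=W(\OK)$ is coherent if and only if $\Ainf[1/p]$ is coherent, if and only if $K$ is spherically complete with value group $\R$. This answers two questions of Kedlaya. For arbitrary $K$, we prove that $\Ainf$ is almost coherent. The same results hold for $\OK[[T]]$. As applications, we prove that the period ring $B^b$ and the ring of bounded analytic functions on the open unit disc are always coherent, and we complete the classification of the valuation rings $V$ for which $V[[T]]$ is coherent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field which is complete for a valuation $v\colon K^\times\to\R$ with dense image $\Gamma$. Denote by $\OK$ the valuation ring and by $\m$ its maximal ideal, and fix a nonzero element $\varpi\in\m$. We treat the following two rings $R$ at the same time.
\begin{enumerate}
\item[(W)] The field $K$ is perfect of characteristic $p$, and $R=\Ainf:=W(\OK)$. We put $\pi:=p$, and $[a]$ is the Teichm\"uller lift of $a$.
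\item[(P)] The field $K$ is arbitrary, and $R=\OK[[T]]$. We put $\pi:=T$ and $[a]:=a$.
\end{enumerate}

This article determines when $R$ and its localizations at $\pi$ and $[\varpi]$ are coherent, that is, when all their finitely generated ideals are finitely presented. Our first result is the following.

\begin{thm} \label{main}
The following conditions are equivalent:
\begin{enumerate}
\item $R$ is coherent.
\item $R[1/\pi]$ is coherent.
\item $K$ is spherically complete and $\Gamma=\R$.
\item The kernel of every map between finite free $R$-modules is finite free.
\end{enumerate}
\end{thm}

Let us recall the history of the problem. Fontaine's ring $\Ainf$ is the coefficient ring of integral $p$-adic Hodge theory \cite{BMS}, and the Fargues--Fontaine curve is built from its localization $B^b:=\Ainf[1/p,1/[\varpi]]$ \cite{FF}. It is often compared with a regular local ring of dimension two, but it is not noetherian, and its Krull dimension is infinite \cite{LL}. Coherence is exactly the condition needed for finitely presented modules to be stable under kernels. Bhatt, Morrow and Scholze showed that the quotients $\Ainf/p^n$ are coherent \cite[Proposition 3.24]{BMS}.

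For power series the question is older. J\o ndrup and Small proved that $V[[T]]$ is not coherent if $V$ is a valuation ring of rank greater than one \cite{JS}. Anderson and Watkins proved the same when the value group of $V$ is a proper dense subgroup of $\R$ \cite{AW}. Kedlaya carried their argument over to Witt vectors and showed that $\Ainf$ is not coherent if $\Gamma\neq\R$. He left two questions open \cite[\S1]{Ked20}: whether $\Ainf$ is coherent when $\Gamma=\R$, in particular when $K$ is also spherically complete, and whether $\Ainf[1/p]$ is coherent.

Theorem \ref{main} answers both questions for every $K$. For instance, $\Ainf$ is coherent if $K$ is the field of Hahn series $k((t^{\R}))$ over a perfect field $k$ of characteristic $p$, whereas $\Ainf[1/p]$ is not coherent for $K=\mathbb C_p^\flat$.

Condition (3) is very restrictive. Our second result shows that it can be dropped altogether in the sense of almost mathematics.

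\begin{thm} \label{mainalmost}
Let $N$ be the kernel of an $R$-linear map $R^n\to R^m$. Then for every $c\in\m$, multiplication by $[c]$ on $N$ factors through $R^{2n}$. In particular, $N$ is almost finitely generated, and $R$ is almost coherent.
\end{thm}

\begin{rem}
The number $2n$ does not depend on $c$. We will prove the theorem for every $\pi$-adically complete, $\pi$-torsion-free module $N$ such that $N/\pi N$ embeds into $\mathcal O_K^n$, see Theorem \ref{almostproj}. The proof of Theorem \ref{main} uses this more general form.
\end{rem}

\begin{rem}
It is easy to see that $N/\pi N$ is almost finitely generated. However, the usual proof of Nakayama's lemma loses a factor $[c]$ for each power of $\pi$, and gives nothing in the limit. We instead combine infinitely many approximate bases of $N$ into a single one, which degenerates only on a prescribed family of annuli. Two such bases, degenerating on disjoint families, almost generate $N$.
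\end{rem}

It follows that inverting $[\varpi]$, unlike inverting $\pi$, always produces a coherent ring.

\begin{thm}[Theorem \ref{bounded}] \label{application1}
The rings $R[1/[\varpi]]$ and $R[1/\pi,1/[\varpi]]$ are coherent, and their finitely presented modules have projective dimension at most $2$.
\end{thm}

In case (W), the second ring is $B^b$. In case (P), the first ring is the ring of bounded analytic functions on the open unit disc over $K$, so we obtain the non-archimedean analogue of the theorem of McVoy and Rubel that the Hardy algebra $H^\infty$ is coherent \cite{MR}.

Finally, Theorem \ref{main} settles the case not covered by \cite{JS} and \cite{AW}.

\begin{thm}[Theorem \ref{classification}] \label{application2}
Let $V$ be any valuation ring. Then $V[[T]]$ is coherent if and only if $V$ is a field, or $V$ is a discrete valuation ring, or $V$ has value group $\R$ and the completion of its fraction field is spherically complete.
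\end{thm}

\subsection*{Notation and conventions}

We put $\E:=W(K)$ in case (W) and $\E:=K[[T]]$ in case (P). This is a complete discrete valuation ring with uniformizer $\pi$ and residue field $K$, and $\bar f\in K$ denotes the reduction of $f\in\E$. Every $f\in\E$ has a unique expansion $f=\sum_{i\geq0}[a_i]\pi^i$ with $a_i\in K$, and we call $a_i$ the $i$-th coefficient of $f$. The subring $R$ consists of the elements all of whose coefficients lie in $\OK$. Hence $R\cap\pi^k\E=\pi^kR$, and $R$ is closed in $\E$. Unless stated otherwise, topological terms refer to the $\pi$-adic topology, and complete modules are separated.

The word ``almost'' refers to the ideal of $R$ generated by the $[c]$ with $c\in\m$. Thus a module $N$ is almost finitely generated if for each $c\in\m$ some finitely generated submodule of $N$ contains $[c]N$. We call $R$ almost coherent if kernels of maps between finite free modules have this property.

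For an ideal $J$ and an element $f$ of a ring, $(J:f)$ is the ideal of all $h$ with $hf\in J$. We use the following basic properties of a coherent ring \cite[Chapter 2]{Glaz}: its localizations and its quotients by finitely generated ideals are coherent, and $(J:f)$ is finitely generated whenever $J$ is.

\section{The proof of Theorem \ref{mainalmost}} \label{proofalmost}

After recalling the Gauss valuations, we solve a B\'ezout equation in $R$ with an explicit bound. We then construct approximate bases to whose determinants this bound applies.

\subsection{Gauss valuations}

For $f=\sum[a_i]\pi^i\in\E$ and a real number $s\geq0$, set
$$v_s(f):=\inf_i\,\bigl(v(a_i)+is\bigr)\in\R\cup\{\pm\infty\}.$$
Then $R=\{v_0\geq0\}$ and $R[1/[\varpi]]=\{v_0>-\infty\}$. For $\sigma>0$, let $A_\sigma\subset\E$ be the set of those $f$ for which $v(a_i)+i\sigma\to\infty$. For nonzero $f\in A_\sigma$, let $\deg_\sigma f$ be the largest $i$ such that $v(a_i)+i\sigma=v_\sigma(f)$.

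\begin{prop} \label{gauss}
Let $\sigma>0$.
\begin{enumerate}
\item For every $s\geq0$, the function $v_s$ is a valuation on $R[1/[\varpi]]$, that is, $v_s(fg)=v_s(f)+v_s(g)$ and $v_s(f+g)\geq\min(v_s(f),v_s(g))$.
\item The set $A_\sigma$ is a subring of $\E$ containing $R[1/[\varpi]]$. The function $v_s$ is a valuation on $A_\sigma$ for every $s\geq\sigma$, and $A_\sigma$ is complete for $v_\sigma$.
\item For $a,g\in A_\sigma$ with $g\neq0$, there are $q,r\in A_\sigma$ such that $a=qg+r$ and either $r=0$ or $\deg_\sigma r<\deg_\sigma g$. In particular, $A_\sigma$ is a principal ideal domain.
\end{enumerate}
\end{prop}

In case (P), $A_\sigma$ is the ring of analytic functions on a closed disc, and these statements are Gauss's lemma and Weierstrass division. For case (W), see \cite[\S1.4]{FF} and \cite[\S2]{Ked16}. The case $s=0$ of (1) follows from the others, as $v_0(f)=\lim_{s\to0}v_s(f)$.

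For nonzero $f\in A_\sigma$, the function $s\mapsto v_s(f)$ on $[\sigma,\infty)$ is continuous, concave and piecewise linear, and its slopes are integers between $0$ and $\deg_\sigma f$. If $\bar f\neq0$, it is equal to $v(\bar f)$ for large $s$.

\begin{defn}
A \emph{break} of a nonzero element $g\in R$ is a point of $(0,\infty)$ at which the function $s\mapsto v_s(g)$ changes slope.
\end{defn}

The breaks of $g$ form a discrete subset of $(0,\infty)$. If $\sigma$ is not a break, the slope at $\sigma$ is $\deg_\sigma g$.

\subsection{The key estimate}

The next statement is a special case of the corona problem, with a bound. In case (P), the corona problem for the disc was solved by van der Put \cite{vdP}. We give a direct proof which also works for Witt vectors.

\begin{prop} \label{bezout}
Let $\epsilon>0$, and let $g_0,g_1\in R$ satisfy $v(\bar g_0)\leq\epsilon$ and $v(\bar g_1)\leq\epsilon$. If $g_0$ and $g_1$ have no common break, then $[c]\in g_0R+g_1R$ for every $c\in K$ with $v(c)\geq6\epsilon$.
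\end{prop}

\begin{proof}
Note that $0\leq v_s(g_j)\leq\epsilon$ for all $s\geq0$. Let $\sigma>0$ be a number which is not a break of $g_1$.

\emph{Step 1: $g_0$ and $g_1$ generate the unit ideal of $A_\sigma$.}
Let $h$ be a generator of the ideal $(g_0,g_1)$ of $A_{\sigma/2}$. We have $v_s(g_j)=v_s(h)+v_s(g_j/h)$, and both summands are concave in $s$. Near any $s>\sigma/2$, one of the two functions $v_s(g_j)$ is linear, and hence so is $v_s(h)$. Since $\bar h\neq0$, we get $v_s(h)=v(\bar h)$ for all $s\geq\sigma/2$. Therefore $v_\sigma(h/[\bar h]-1)\geq\sigma/2$, and $h$ is a unit of $A_\sigma$.

\emph{Step 2: there are $a,b\in A_\sigma$ such that}
\begin{equation} \label{localsol}
ag_0+bg_1=1,\qquad v_\sigma(a)\geq-2\epsilon,\qquad v_\sigma(b)\geq-3\epsilon.
\end{equation}
By Step 1 and division by $g_1$, the equation has a solution with $a=0$ or $\deg_\sigma a<\deg_\sigma g_1$. The bound for $b$ follows from the bound for $a$, so suppose that $v_\sigma(a)<-2\epsilon$. Let $s^*\in(\sigma,\infty]$ be maximal such that $v_s(ag_0)<0$ on $[\sigma,s^*)$. On this interval $v_s(ag_0)=v_s(bg_1)$, so
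$$\phi(s):=v_s(a)-v_s(g_1)=v_s(b)-v_s(g_0).$$
As $g_0$ and $g_1$ have no common break, near each point one of these two expressions is a concave function minus a linear one. Thus $\phi$ is concave on $[\sigma,s^*)$. Its initial slope is at most $\deg_\sigma a-\deg_\sigma g_1<0$, so $\phi$ is strictly decreasing there. Consequently, on $[\sigma,s^*)$,
$$v_s(ag_0)=\phi(s)+v_s(g_0)+v_s(g_1)\leq v_\sigma(a)+2\epsilon<0.$$
By continuity and maximality, $s^*=\infty$. But for large $s$ the function $v_s(g_1)$ is constant, so $\phi$ is nondecreasing. This contradiction proves \eqref{localsol}.

\emph{Step 3: passage to the limit.}
Choose a decreasing sequence $(\sigma_k)_{k\geq1}$ of positive numbers, none of which is a break of $g_1$, with $k\sigma_k\leq\epsilon$. Let $(a_k,b_k)$ satisfy \eqref{localsol} for $\sigma=\sigma_k$, and set $h_k:=a_{k+1}b_k-a_kb_{k+1}\in A_{\sigma_k}$. Then
$$a_{k+1}-a_k=g_1h_k,\qquad b_{k+1}-b_k=-g_0h_k,\qquad v_{\sigma_k}(h_k)\geq-5\epsilon.$$
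Since $k\sigma_k\leq\epsilon$, the coefficients of index less than $k$ of $a_k$, $b_k$ and $h_k$ have valuation at least $-6\epsilon$. Let $h_k'$ be the sum of the terms of index less than $k$ in the expansion of $h_k$. Then $[c]h_k'\in R$ and $h_k-h_k'\in\pi^k\E$. Put
$$a_k':=a_k-g_1\sum_{j<k}h_j',\qquad b_k':=b_k+g_0\sum_{j<k}h_j'.$$
We have $a_k'g_0+b_k'g_1=1$, and $[c]a_k'$ and $[c]b_k'$ lie in $R+\pi^k\E$. Moreover, $a_{k+1}'\equiv a_k'$ and $b_{k+1}'\equiv b_k'$ modulo $\pi^k\E$. The two sequences therefore converge to elements $a,b\in\E$ with $ag_0+bg_1=1$. Since $R$ is closed in $\E$, we have $[c]a,[c]b\in R$.
\end{proof}

\subsection{Approximate bases}

\begin{defn}
An $R$-module $N$ is \emph{admissible} if it is complete and $\pi$-torsion-free, and $N/\pi N$ is isomorphic to a submodule of $\mathcal O_K^n$ for some $n$. Its \emph{rank} is the dimension of $(N/\pi N)\otimes_{\OK}K$.
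\end{defn}

\begin{rem} \label{examples}
Let $N\subset R^n$ be a closed submodule such that $R^n/N$ is $\pi$-torsion-free. Then $N\cap\pi^kR^n=\pi^kN$ for all $k$, so $N$ is admissible of rank at most $n$. This applies to the kernel of any map $R^n\to R^m$.
\end{rem}

In the next lemma, we pass to an inverse limit while allowing a summable sequence of losses. This technique comes from the proofs that certain derived inverse limits are almost zero, see \cite[Lemma 2.4.2]{GR} and \cite[\S3.1]{Shao}. In the latter, as here, it takes the place of spherical completeness.

\begin{lem} \label{frames}
Let $N$ be admissible of rank $r$, and let $\epsilon>0$. Then there are $R$-linear maps $\alpha\colon R^r\to N$ and $\beta\colon N\to R^r$, and an element $d\in\OK$ with $v(d)<\epsilon$, such that $\beta\alpha\equiv[d]\cdot\id$ modulo $\pi$.
\end{lem}

\begin{proof}
View $\Lambda:=N/\pi N$ as a bounded submodule of $K^r$ which spans $K^r$. Let $c\in\m$ be nonzero. Choose $r$ elements of $\Lambda$ such that the valuation of their determinant is within $v(c)$ of the infimum over all such choices. By Cramer's rule, their $\OK$-span contains $c\Lambda$. Lifting them to $N$, we obtain a map $\alpha_c\colon R^r\to N$ which is injective modulo $\pi$ and satisfies $[c]N\subset\alpha_c(R^r)+\pi N$.

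Since $N$ is $\pi$-torsion-free, $\alpha_c$ is injective modulo $\pi^k$ for every $k\geq1$. By induction, $[c]^kN\subset\alpha_c(R^r)+\pi^kN$. Hence there is a unique linear map
$$\gamma_{c,k}\colon N\to(R/\pi^k)^r\quad\text{such that}\quad\alpha_c\gamma_{c,k}\equiv[c]^k\cdot\id\pmod{\pi^k}.$$
By injectivity, we also have $\gamma_{c,1}\alpha_c\equiv[c]\cdot\id$ modulo $\pi$.

We claim that for every linear map $\psi\colon N\to(R/\pi^k)^r$ and every nonzero $e\in\m$, the map $[e]\psi$ lifts to a linear map $N\to(R/\pi^{k+1})^r$. Indeed, choose $c\in\m$ with $(k+1)v(c)\leq v(e)$, and lift the matrix of $\psi\alpha_c$ to a matrix $M$ over $R/\pi^{k+1}$. Then $M\gamma_{c,k+1}$ lifts $[c]^{k+1}\psi$, and we multiply it by $[e/c^{k+1}]$.

Now fix $c,t\in\m$ with $v(ct)<\epsilon$, and choose $e_1,e_2,\ldots\in\m$ with $\sum_kv(e_k)\leq v(t)$. Set $\psi_1:=\gamma_{c,1}$, and inductively let $\psi_{k+1}$ be a lift of $[e_k]\psi_k$. The maps
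$$[t/(e_1\cdots e_{k-1})]\,\psi_k\colon N\to(R/\pi^k)^r$$
are compatible, so they define a map $\beta\colon N\to R^r$. The lemma holds with $\alpha:=\alpha_c$ and $d:=ct$.
\end{proof}

For $\delta>0$, consider the open set
$$J(\delta):=\bigcup_{i\geq0}J_i,\qquad J_i:=(2^{-2i-1}\delta,\,2^{-2i}\delta).$$
Note that $J(\delta)$ and $J(\delta/2)$ are disjoint.

\begin{prop} \label{prescribed}
Let $N$ be admissible of rank $r\geq1$, and let $\delta>0$. Then there is an element $g\in R$ with the following properties:
\begin{enumerate}
\item $v(\bar g)\leq5r\delta$.
\item All breaks of $g$ lie in $J(\delta)$.
\item Multiplication by $g$ on $N$ factors through $R^r$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\sigma_i\in J_i\cap\Gamma$, and a decreasing sequence $\epsilon_i>0$ with $[\sigma_i-\epsilon_i,\sigma_i+\epsilon_i]\subset J_i$. Since $\sum_i\sigma_i<4\delta/3$, we can choose $c_i\in\OK$ such that
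$$v(c_0)\leq2\delta,\qquad v(c_{i+1})=v(c_i)-\sigma_i.$$
Let $\alpha_i,\beta_i,d_i$ be given by Lemma \ref{frames} for $\epsilon=\epsilon_i$. As $N$ and $R$ are complete, we may set
$$\alpha:=\sum_{i\geq0}[c_i]\pi^i\alpha_i,\qquad\beta:=\sum_{i\geq0}[c_i]\pi^i\beta_i,\qquad g:=\det(\beta\alpha).$$
Then $\beta\alpha\equiv[c_0^2d_0]\cdot\id$ modulo $\pi$, which gives (1).

This congruence also shows that $\beta$ induces an isomorphism $(N/\pi N)\otimes K\to K^r$. Hence $\beta$ is injective modulo $\pi$, and therefore injective. The adjugate matrix satisfies $\beta\alpha\adj(\beta\alpha)\beta=g\beta$, so $\alpha\adj(\beta\alpha)\beta=g\cdot\id_N$. This proves (3).

For (2), let $s>0$ lie outside $J(\delta)$. There is a unique $i\geq0$ with $\sigma_i<s<\sigma_{i-1}$, where $\sigma_{-1}:=\infty$. The number $\mu:=\min(s-\sigma_i,\,\sigma_{i-1}-s)$ satisfies $v(d_i)<\epsilon_i<\mu<s$. The sequence $j\mapsto v(c_j)+js$ has increments $s-\sigma_j$, so
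$$v(c_j)+js\geq v(c_i)+is+\mu\qquad\text{for all }j\neq i.$$
Consider the expansion $\beta\alpha=\sum_{j,k}[c_jc_k]\pi^{j+k}\beta_j\alpha_k$. All the matrices $\beta_j\alpha_k$ have entries in $R$, and $\beta_i\alpha_i-[d_i]\cdot\id$ has entries in $\pi R$. It follows that
$$\beta\alpha=z\cdot\id+E,\qquad z:=[c_i^2d_i]\pi^{2i},$$
where every entry $x$ of $E$ satisfies $v_s(x)\geq2v(c_i)+2is+\mu>v_s(z)$. Thus $v_s(g-z^r)>v_s(z^r)$. By continuity, this inequality holds for all $s'$ near $s$, and there $v_{s'}(g)=v_{s'}(z^r)$ is linear in $s'$. Hence $s$ is not a break of $g$.
\end{proof}

\subsection{The general statement}

By Remark \ref{examples}, the following result contains Theorem \ref{mainalmost}.

\begin{thm} \label{almostproj}
Let $N$ be an admissible $R$-module of rank $r$. Then for every $c\in\m$, multiplication by $[c]$ on $N$ factors through $R^{2r}$.
\end{thm}

\begin{proof}
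If $r=0$, then $N=0$. Otherwise, choose $\delta>0$ with $30r\delta\leq v(c)$, and let $g_0$ and $g_1$ be given by Proposition \ref{prescribed} for $\delta$ and $\delta/2$. They have no common break, so Proposition \ref{bezout} with $\epsilon=5r\delta$ gives $a,b\in R$ with $[c]=ag_0+bg_1$. Each of $ag_0\cdot\id_N$ and $bg_1\cdot\id_N$ factors through $R^r$, so their sum factors through $R^{2r}$.
\end{proof}

\section{The proof of Theorem \ref{main}} \label{proofmain}

The implications (4) $\Rightarrow$ (1) $\Rightarrow$ (2) are immediate. We prove (3) $\Rightarrow$ (4) in Proposition \ref{free}, and (2) $\Rightarrow$ (3) in Propositions \ref{valuegroup} and \ref{notspherical}.

\subsection{The case of spherically complete fields with value group \texorpdfstring{$\R$}{R}}

Recall that a separated, linearly topologized module is \emph{linearly compact} if any family of cosets of closed submodules with the finite intersection property has a common point. We need the following standard facts.
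\begin{enumerate}
\item[(a)] If $K$ is spherically complete, then $\OK$ is linearly compact for the discrete topology.
\item[(b)] An extension of two discrete linearly compact modules is linearly compact for the discrete topology, and an inverse limit of linearly compact modules is linearly compact \cite{Zel}.
\item[(c)] A finite-dimensional normed vector space over a spherically complete field has an orthogonal basis \cite[\S2.4.4]{BGR}.
\end{enumerate}
Fact (a) restates spherical completeness, since the cosets of ideals of $\OK$ are balls or points. By (a) and (b), if $K$ is spherically complete, then $R^n=\lim_k(R/\pi^k)^n$ is linearly compact.

\begin{prop} \label{free}
Assume that $K$ is spherically complete and $\Gamma=\R$. Then the kernel $N$ of any linear map $\varphi\colon R^n\to R^m$ is finite free.
\end{prop}

\begin{proof}
By Remark \ref{examples}, $N$ is admissible and $\Lambda:=N/\pi N$ is a submodule of $\mathcal O_K^n$. It suffices to show that $\Lambda$ is finite free, since any lift of a basis of $\Lambda$ is then a basis of $N$.

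We claim that if $x\in K^n$ and $\m x\subset\Lambda$, then $x\in\Lambda$. Extend $\varphi$ to $\E^n$. For $c\in\m$ with $v(c)\leq v(\varpi)$, set
$$Z_c:=\{y\in[c]^{-1}R^n:\ \varphi(y)=0,\ \bar y=x\}.$$
This set is not empty because $cx\in\Lambda$. It is a coset of a closed submodule of the linearly compact module $[\varpi]^{-1}R^n$, and it shrinks as $v(c)$ decreases. Hence some $y$ lies in every $Z_c$. The coordinates of $y$ satisfy $v_0\geq-v(c)$ for all $c$, so $y\in R^n$. Thus $y\in N$, which proves the claim.

For $x$ in the $K$-span of $\Lambda$, set $\nu(x):=\sup\{v(a):a\in K^\times,\ x\in a\Lambda\}$. As $\Lambda$ is bounded, $e^{-\nu}$ is a norm, and the claim says that its closed unit ball is $\Lambda$. By (c), this norm has an orthogonal basis. Since $\Gamma=\R$, we can rescale the basis vectors to have norm one, and they then form a basis of $\Lambda$.
\end{proof}

\subsection{Ideals which are not finitely generated after inverting \texorpdfstring{$\pi$}{pi}}

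Both remaining cases rest on the following criterion.

\begin{lem} \label{baire}
Let $I\subset R$ be a nonzero closed ideal, and set $w(s):=\inf_{f\in I}v_s(f)$ for $s>0$. Suppose that for every nonzero $f\in I$,
\begin{equation} \label{growth}
\lim_{s\to0}\frac{v_s(f)-w(s)}{s}=\infty.
\end{equation}
Then the ideal $I[1/\pi]$ of $R[1/\pi]$ is not finitely generated.
\end{lem}

\begin{proof}
Suppose that it is generated by nonzero elements $f_1,\ldots,f_m\in I$, and set $u(s):=\min_iv_s(f_i)$. For $k\geq0$, consider the closed subgroup
$$I_k:=\{f\in I:\ v_s(f)\geq u(s)-ks\text{ for all }s>0\}.$$
Every $f\in I$ satisfies $\pi^kf\in\sum_if_iR$ for some $k$, so $I=\bigcup_kI_k$. By Baire's theorem, some $I_k$ is open in $I$, and hence contains $\pi^jI$ for some $j$. This gives $u(s)-w(s)\leq(j+k)s$ for all $s>0$, which contradicts \eqref{growth} for $f_1,\ldots,f_m$.
\end{proof}

When $\Gamma\neq\R$, we apply the criterion to the example of \cite{AW} and \cite[\S1]{Ked20}.

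\begin{prop} \label{valuegroup}
If $\Gamma\neq\R$, then $R[1/\pi]$ is not coherent.
\end{prop}

\begin{proof}
Choose a positive number $b\notin\Gamma$ and an element $a\in K^\times$ with $v(a)>b$. Since $\Gamma$ is dense, there is an $h\in R$ with $v_0(h)=v(a)-b$. As $v_0$ is a valuation,
$$I:=([a]R:h)=\{f\in R:\ v_0(f)\geq b\}.$$
This ideal is closed. It contains $[c]$ whenever $v(c)>b$, so $w(s)=b$. Every coefficient of an element $f\in I$ has valuation strictly greater than $b$. Hence for each $k$ we have $v_s(f)\geq b+ks$ for all small $s$, which is \eqref{growth}. By Lemma \ref{baire}, the ideal $I[1/\pi]=([a]R[1/\pi]:h)$ is not finitely generated.
\end{proof}

\subsection{The case of fields which are not spherically complete}

Here we follow Lazard \cite{Laz}, who used nested balls with empty intersection to produce divisors on an open disc which are not principal. The infinite product in Step 1 below is also of the type that he introduced. Theorem \ref{almostproj} allows us to write the ideal of such a divisor in the form $(J:[\varpi])$ with $J$ finitely generated.

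\begin{prop} \label{notspherical}
If $\Gamma=\R$ and $K$ is not spherically complete, then $R[1/\pi]$ is not coherent.
\end{prop}

\begin{proof}
Choose closed balls $B_0\supsetneq B_1\supsetneq\cdots$ in $K$ with empty intersection, and points $x_n\in B_n\setminus B_{n+1}$. Write $B_n=\{x:v(x-x_n)\geq\rho_n\}$. The increasing sequence $(\rho_n)$ is bounded because $K$ is complete. After rescaling, passing to a subsequence and translating, we may assume that $-2^{-n}\leq\rho_n<0$ and $x_0=0$. For $n\geq1$, set
$$y_n:=x_n-x_{n-1},\qquad\eta_n:=-v(y_n).$$
Then $\rho_{n-1}\leq-\eta_n<\rho_n$. So the $\eta_n$ are positive and strictly decreasing, $\sum_nn\eta_n<\infty$, and
\begin{equation} \label{empty}
\text{no $x\in K$ satisfies $v(x-x_n)\geq-\eta_{n+1}$ for all large $n$.}
\end{equation}
Define
$$\xi_n:=[y_n^{-1}]+\pi,\qquad P_n:=\xi_1\cdots\xi_n,\qquad I:=\bigcap_nP_nR.$$
We have $v_s(\xi_n)=\min(s,\eta_n)$. Each $P_n$ is a unit of $\E$, so $P_nR$ is closed and $R/P_nR$ is $\pi$-torsion-free. Hence $I$ is closed and $R/I$ is $\pi$-torsion-free.

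\emph{Step 1: $I$ is nonzero, and $w(s):=\inf_{f\in I}v_s(f)$ is equal to $\sum_{n\geq1}\min(s,\eta_n)$.}
Every $f\in I$ satisfies $v_s(f)\geq v_s(P_n)$ for all $n$, which gives one inequality. For the other, choose $c_m\in K$ with $v(c_m)=\sum_{n>m}n\eta_n$, and consider the convergent product
$$F_m:=P_m\,[c_m]\prod_{n>m}\bigl(1-(-[y_n]\pi)^n\bigr)\in\E.$$
Its partial product over $m<n\leq l$ is
$$P_m\,\Bigl[c_m\prod_{m<n\leq l}y_n^n\Bigr]\prod_{m<n\leq l}\bigl([y_n^{-1}]^n-(-\pi)^n\bigr),$$
which lies in $P_lR$. Hence $F_m\in I$. The element $F_m/P_m\in R$ has reduction $c_m$, so $v_s(F_m)\leq v_s(P_m)+v(c_m)$. We conclude by letting $m\to\infty$.

\emph{Step 2: $I=(J:[\varpi])$ for some finitely generated ideal $J$.}
By Remark \ref{examples}, $I$ is admissible. Theorem \ref{almostproj} gives a finitely generated ideal $J$ with $[\varpi]I\subset J\subset I$. It remains to show that if $f\in R$ and $[\varpi]f\in I$, then $f\in I$. For such an $f$ we have $f/P_n\in R[1/[\varpi]]$, and $v_0(f/P_n)=v_0(f)\geq0$ because $v_0(P_n)=0$. Thus $f\in P_nR$ for every $n$.

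\emph{Step 3: every nonzero $f\in I$ satisfies \eqref{growth}.}
Set $f_n:=f/P_n\in R$ and $D(s):=v_s(f)-w(s)\geq0$. By Step 1,
\begin{equation} \label{shift}
v_s(f_n)=D(s)+\sum_{j>n}\eta_j\qquad\text{for }s\geq\eta_{n+1}.
\end{equation}
Hence $D$ is concave and piecewise linear on $(0,\infty)$ with integer slopes, and $D(s)/s$ is nonincreasing. Suppose that \eqref{growth} fails, so that $D(s)/s$ is bounded. Then $D(s)\to0$ as $s\to0$, and the slopes of $D$ are bounded. So there are an integer $k\geq0$ and a number $s_0>0$ such that $D(s)=ks$ on $(0,s_0]$.

Fix $l$ such that $\eta:=\eta_{l+1}\leq s_0/3$, and let $n>l$. By \eqref{shift}, the infimum defining $v_s(f_n)$ is attained at the index $k$ for all $s\in[\eta_{n+1},s_0]$. We can therefore write $f_n=[a]\sum_i[b_i]\pi^i$, where $a\in K^\times$ and
$$b_k=1,\qquad v(b_{k+1})\geq-\eta_{n+1},\qquad v(b_i)\geq(k-i)s_0\quad\text{for }i<k.$$
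Since $\xi_j=[y_j^{-1}](1+[y_j]\pi)$, there is an $a'\in K^\times$ such that
$$f_l=[a']\,U\sum_i[b_i]\pi^i,\qquad U:=\prod_{l<j\leq n}(1+[y_j]\pi).$$
Here $U\equiv1+[x_n-x_l]\pi$ modulo $\pi^2\E$. Also $v_\eta(U)=0$, so the $j$-th coefficient of $U$ has valuation at least $-j\eta$.

We compute $f_l$ modulo $\pi^{k+2}\E$. For $i<k$, the coefficients of $[b_i]\pi^iU$ of index at most $k+1$ have valuation at least
$$(k-i)s_0-(k+1-i)\eta\geq s_0-2\eta\geq\eta.$$
Put $t:=y_{l+1}^{-1}$, so that $v(t)=\eta$. Then there is an element $h=\sum_i[h_i]\pi^i\in R$ such that
$$f_l/[a']\equiv[t]h+\pi^k+[z]\pi^{k+1}\pmod{\pi^{k+2}\E},\qquad z:=b_{k+1}+x_n-x_l.$$
The element $[t]h+\pi^k$ of $R$ has $k$-th coefficient $1+th_k$, and its $(k+1)$-st coefficient $e$ lies in $\OK$. Adding $[z]\pi^{k+1}$ keeps the former and replaces the latter by $e+z$. So the ratio of the $(k+1)$-st coefficient of $f_l$ to its $k$-th coefficient is
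$$\lambda=\frac{e+z}{1+th_k}.$$
Since $v(z)\geq-\eta$, we have $\lambda-z=(e-zth_k)/(1+th_k)\in\OK$. Therefore
$$v(\lambda+x_l-x_n)=v(\lambda-z+b_{k+1})\geq-\eta_{n+1}.$$
But $\lambda$ depends only on $f_l$ and $k$, and not on $n$. This contradicts \eqref{empty}.

By Steps 1 and 3 and Lemma \ref{baire}, the ideal $I[1/\pi]$ is not finitely generated. By Step 2, it is equal to $(J[1/\pi]:[\varpi])$. Hence $R[1/\pi]$ is not coherent.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\section{Applications and further remarks}

We now deduce Theorems \ref{application1} and \ref{application2}.

\subsection{Bounded analytic functions and the ring \texorpdfstring{$B^b$}{Bb}}

\begin{thm} \label{bounded}
Let $B$ be one of the rings $R[1/[\varpi]]$ and $R[1/\pi,1/[\varpi]]$. Then the kernel of any linear map $B^n\to B^m$ is a direct summand of $B^{2n}$. In particular, $B$ is coherent, and every finitely presented $B$-module has projective dimension at most $2$.
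\end{thm}

\begin{proof}
After multiplying by a unit of $B$, we may assume that the map comes from a map $R^n\to R^m$, with kernel $N$. As $B$ is flat over $R$, the kernel in question is $N\otimes_RB$. Multiplication by $[\varpi]$ is an automorphism of this module, and it factors through $B^{2n}$ by Theorem \ref{mainalmost}.
\end{proof}

\begin{rem}
If $K$ is spherically complete and $\Gamma=\R$, then by Theorem \ref{main} every finitely presented $\Ainf$-module has a finite free resolution of length at most $2$. The Koszul complex of the regular sequence $p,[\varpi]$ shows that this bound is attained. So $\Ainf$ is then a coherent local domain of weak global dimension $2$. The comparison with two-dimensional regular local rings is thus exact in this homological sense, although the Krull dimension is infinite \cite{LL}.
\end{rem}

\subsection{Power series over arbitrary valuation rings}

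To remove the completeness assumption in case (P), we use the following lemma.

\begin{lem} \label{completion}
Let $V$ be a valuation ring of rank one, with completion $\widehat V$. Then $V[[T]]$ is coherent if and only if $\widehat V[[T]]$ is coherent.
\end{lem}

\begin{proof}
We first show that $V[[T]]$ is coherent if and only if $V[[T]]/(f)$ is coherent for every $f$ with $f(0)\neq0$. The condition is clearly necessary. Conversely, let $J$ be a nonzero finitely generated ideal. Dividing by a power of $T$, we may assume that $J$ contains such an $f$. Then $J/(f)$ is finitely presented over $V[[T]]/(f)$, and hence over $V[[T]]$. As $(f)$ is free, $J$ is finitely presented.

The same criterion holds for $\widehat V$, so it suffices to see that the two rings have the same quotients of this kind. For nonzero $a\in V$ we have $V/a=\widehat V/a$, so $a$ acts bijectively on $\widehat V/V$. Hence any $f\in V[[T]]$ with $f(0)\neq0$ acts bijectively on $(\widehat V/V)[[T]]$, and the snake lemma gives $V[[T]]/(f)\simeq\widehat V[[T]]/(f)$.

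Finally, let $f\in\widehat V[[T]]$ with $f(0)\neq0$. Choose $u_0\in\widehat V^\times$ with $u_0f(0)\in V$. Since $\widehat V=V+f(0)\widehat V$, we can choose $u_1,u_2,\ldots\in\widehat V$ successively so that all coefficients of $f\cdot\sum_iu_iT^i$ lie in $V$. Thus $f$ is a unit multiple of an element of $V[[T]]$.
\end{proof}

\begin{thm} \label{classification}
For a valuation ring $V$, the ring $V[[T]]$ is coherent if and only if one of the following holds:
\begin{enumerate}
\item $V$ is a field or a discrete valuation ring.
\item The value group of $V$ is isomorphic to $\R$ as an ordered group, and the completion of the fraction field of $V$ is spherically complete.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), the ring $V[[T]]$ is noetherian. If $V$ has rank greater than one, then $V[[T]]$ is not coherent by the theorem of J\o ndrup and Small \cite{JS}. In the remaining case, the value group of $V$ is a dense subgroup of $\R$. By Lemma \ref{completion} we may assume that $V$ is complete, and Theorem \ref{main} applies.
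\end{proof}

\begin{thebibliography}{BMS18}

\bibitem[AW87]{AW} M. Anderson and J. J. Watkins, \emph{Coherence of power series rings over pseudo-Bezout domains}, J. Algebra \textbf{107} (1987), 187--194.

\bibitem[BGR84]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BMS18]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[FF18]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[Gla89]{Glaz} S. Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[GR03]{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[JS74]{JS} S. J\o ndrup and L. W. Small, \emph{Power series over coherent rings}, Math. Scand. \textbf{35} (1974), 21--24.

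\bibitem[Ked16]{Ked16} K. S. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}, Int. Math. Res. Not. (2016), no. 8, 2544--2567.

\bibitem[Ked20]{Ked20} K. S. Kedlaya, \emph{Some ring-theoretic properties of $\mathbf A_{\operatorname{inf}}$}, in: $p$-adic Hodge theory, Simons Symposia, Springer, 2020, 129--141.

\bibitem[Laz62]{Laz} M. Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962), 47--75.

\bibitem[LL21]{LL} J. Lang and J. Ludwig, \emph{$\mathbb A_{\operatorname{inf}}$ is infinite dimensional}, J. Inst. Math. Jussieu \textbf{20} (2021), 1983--1989.

\bibitem[MR76]{MR} W. S. McVoy and L. A. Rubel, \emph{Coherence of some rings of functions}, J. Funct. Anal. \textbf{21} (1976), 76--87.

\bibitem[Sha26]{Shao} X. Shao, \emph{Cohomology of integral structure sheaves for open varieties}, preprint, arXiv:2610.31289, 2026.

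\bibitem[vdP74]{vdP} M. van der Put, \emph{The non-archimedean corona problem}, M\'em. Soc. Math. France \textbf{39--40} (1974), 287--317.

\bibitem[Zel53]{Zel} D. Zelinsky, \emph{Linearly compact modules and rings}, Amer. J. Math. \textbf{75} (1953), 79--90.

\end{thebibliography}

\end{document}
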